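\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Min-2-Lin over Finite Groups\\ with Universal Factor Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of equations $x\cdot y=g$ over a group consists of a graph, which records the pairs of variables that share an equation, and a right-hand side for every edge. We prove that over every nontrivial finite group, including $\Z_2$, the minimum number of violated equations is NP-hard to approximate within every constant factor, even if the graph depends only on the input length. Hence no amount of preprocessing of the graph yields a constant-factor approximation, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

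As a consequence, we determine which Min-CSPs with literals have a constant-factor approximation after preprocessing: under the same assumption, exactly those whose predicate is a conjunction of unary conditions. The reduction starts from Label Cover and is analyzed in Gaussian space.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP) we are given variables over a finite domain and constraints on small tuples of them. One of the simplest examples is $2$-Lin over a finite group $G$, where every constraint reads $x\cdot y=g$ for variables $x,y$ and a constant $g\in G$. Whether all the equations can be satisfied is easy to decide by propagating values. When they cannot, one would like to violate as few as possible. This is the problem Min-$2$-Lin over $G$, and a $C$-approximation algorithm for it violates at most $C$ times the optimal number of equations.

Over $\Z_2$ the problem is equivalent to Min-UnCut, and it has an $O(\sqrt{\log n})$-approximation \cite{ACMM05}. Gadget reductions give NP-hardness for factors below $11/8$ \cite{HHMOW17} and, more recently, $1.489$ \cite{Mar24}. Hardness for every constant was long known only under the Unique Games Conjecture \cite{Kho02,KKMO07}. In September 2026 it was proved unconditionally by OpenAI, both directly \cite{OAI26a,OAI26b} and through a proof of that conjecture \cite{OAI26c}.

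An instance of a CSP has two parts. Its \emph{factor graph} lists the tuple of variables of each constraint. The rest of the instance, here the right-hand sides, says what each constraint demands. Feige and Jozeph \cite{FJ12} asked which inapproximability results survive when the factor graph is known in advance and may be preprocessed at no cost. For minimization problems their notion takes the following form, where $\Opt$ denotes the minimum number of violated constraints.

\begin{definition}\label{def:ufg}
A Min-CSP has \emph{$C$-universal factor graphs} if there are factor graphs $\mathcal F_n$ and positive integers $t_n$, computable in time polynomial in $n$, and a polynomial-time map from $3$-Sat formulas $\phi$ on $n$ variables to instances $I_\phi$ with factor graph $\mathcal F_n$, such that $\Opt(I_\phi)\le t_n$ if $\phi$ is satisfiable and $\Opt(I_\phi)>Ct_n$ otherwise.
\end{definition}

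If such graphs exist and $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, then there is no polynomial-time $C$-approximation, even with polynomially long advice that depends arbitrarily on the factor graph.

Feige and Jozeph obtained a constant gap for Max-$3$-Sat on a fixed factor graph, and Jozeph \cite{Joz14} treated all APX-hard Boolean CSPs. Austrin, Brown-Cohen and H{\aa}stad \cite{ABH21} introduced functional folding and used it to carry the optimal results of H{\aa}stad \cite{Has01} and Chan \cite{Cha16} over to this setting. Bhangale and Stankovi\'c \cite{BS21} extended functional folding to non-abelian groups and obtained the optimal bounds for equations $x\cdot y\cdot z=g$ over them. Equations in three variables are therefore well understood.

For two variables much less was known. To our knowledge, the best lower bound for Min-$2$-Lin over $\Z_2$ with preprocessing comes from applying the gadgets above to the instances of \cite{ABH21}, and it is below $3/2$. The reductions that give every constant do not apply, since their graphs depend on the input. In \cite{KKMO07} the edges are determined by the permutations of a unique game, and in \cite{OAI26a,OAI26b} by affine maps between label sets. We show that preprocessing does not give any constant factor.

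\begin{theorem}\label{thm:main}
For every finite group $G$ with $|G|\ge2$ and every $C>1$, Min-$2$-Lin over $G$ has $C$-universal factor graphs. Viewed as graphs on the variables, they are simple and bipartite and have maximum degree at most $3$.
\end{theorem}

The group is fixed before $C$ is chosen. For $G=\Z_2$ the theorem says that the nearest codeword problem with preprocessing \cite{BN90}, which is known to be hard within every constant for general linear codes \cite{AKKV05}, is already that hard for the cut spaces of graphs.

Theorem~\ref{thm:main} leads to a classification. For a finite set $\Sigma$ and a relation $P\subseteq\Sigma^k$, let Min-CSP$(P)$ be the problem whose constraints are $(h_1(x_1),\dots,h_k(x_k))\in P$, for distinct variables $x_i$ and permutations $h_i$ of $\Sigma$. When $\Sigma=\{0,1\}$ this means that $P$ is applied to literals. Call $P$ a \emph{product} if $P=\Sigma_1\times\dots\times\Sigma_k$ for some sets $\Sigma_i\subseteq\Sigma$.

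\begin{theorem}\label{thm:dichotomy}
If $P$ is a product, then Min-CSP$(P)$ has a polynomial-time $|\Sigma|$-approximation. Otherwise it has $C$-universal factor graphs for every $C>1$.
\end{theorem}

For example, Min-2CNF-Deletion is hard within every constant when the input consists of the negations alone. Our last result concerns correlation clustering in general graphs \cite{DEFI06}. Here each edge is marked $+$ or $-$, and we seek a partition of the vertices that minimizes the number of $+$ edges between parts plus the number of $-$ edges inside parts. The factor graph is the unmarked graph.

\begin{theorem}\label{thm:clustering}
Correlation clustering has $C$-universal factor graphs of maximum degree at most $6$ for every $C>1$.
\end{theorem}

All three theorems concern the minimization objective. We do not determine whether the Goemans--Williamson ratio for Max-$2$-Lin remains optimal after preprocessing.

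\subsection{Techniques}

We start from a Label Cover instance whose graph and projections are fixed. The input only declares which labels are \emph{valid}. The projections by themselves are easy to satisfy, so everything depends on making the provers use valid labels.

Our verifier samples one Label Cover edge $(w_Q,v_Q)$ for every subset $Q$ of a set of $N$ \emph{blocks}. Block $i$ reads the label of $w_Q$ if $i\in Q$, and the label of $v_Q$ otherwise. Each block has a random table that turns what it reads into real numbers. A long-code query is formed by adding up the outputs of a random set $A$ of active blocks and rounding the sum to a group element. Such a query reveals only $w_Q$ when $A\subseteq Q$, and only $v_Q$ when $A\cap Q=\emptyset$. Two \emph{disjoint} active sets can therefore play the two provers of the Label Cover game.

We take three ideas from the Min-UnCut reduction of \cite{OAI26a}: queries obtained by thresholding a long random sum and perturbing it, a test that changes a single entry of a query, and the use of the Gaussian Poincar\'e inequality to show that a smoothed proof has a large gradient. In that paper the summands are affine forms on the solution space of a system of parity equations, and labels are extracted by a box-norm argument. We use neither of these. Our summands are independent tables, and they are left unrestricted so that the functional folding of \cite{ABH21,BS21} can be applied.

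Folding enforces validity only at the coordinates $Q\supseteq A$, which all active blocks read in full. This leaves an apparent way to cheat: choose a labeling that is valid on everything one particular active block reads, and change it only when that block is switched off. This happens rarely, so noise stability alone does not rule it out. The main new step deals with this strategy. We switch blocks on and off continuously, and observe that the single-entry test then bounds the effect of \emph{every} block by $O(N^{-1/2})$ at once. So no block is special, and a theorem of Dinur, Mossel and Regev \cite{DMR09} shows that disjoint active sets decode to consistent labels with constant probability.

\subsection{Organization}

Section~\ref{sec:prelim} collects the analytic tools, the starting Label Cover problem and functional folding. Section~\ref{sec:main} gives the reduction and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:dichotomy} and~\ref{thm:clustering} are derived in Section~\ref{sec:consequences}. A routine degree reduction is left to the appendix.

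\section{Preliminaries}\label{sec:prelim}

\subsection{Analysis in Gaussian Space and on the Biased Cube}

We equip $\R^n$ with the standard Gaussian measure, and write $\|f\|_s$ for the $L^s$ norm of a function and $|h|$ for the Euclidean norm of a vector. For $0\le\rho<1$, the vectors $y$ and $y'=\rho y+\sqrt{1-\rho^2}\,\xi$, with $y,\xi$ independent standard Gaussians, are called \emph{$\rho$-correlated}. The noise operator is $T_\rho f(y)=\E[f(y')\mid y]$. It is self-adjoint, commutes with permutations of the coordinates, and satisfies $T_\rho T_{\rho'}=T_{\rho\rho'}$.

\begin{lemma}\label{lem:gauss}
Let $f\colon\R^n\to\R$ be bounded and measurable, and let $y,y'$ be $\rho$-correlated.
\begin{enumerate}
\item[(a)] $T_\rho f$ is smooth, and $|\nabla T_\rho f|^2\le(1-\rho^2)^{-1}\,T_\rho(f^2)$ at every point.
\item[(b)] If $\rho>0$, then $\|T_\rho f\|_{1+\rho^{-2}}\le\|f\|_2$ and $\E f(y)f(y')\le\|f\|_{1+\rho}^2$.
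\end{enumerate}
If $f$ is also continuously differentiable with bounded gradient, then
\begin{enumerate}
\item[(c)] $\nabla T_\rho f=\rho\,T_\rho\nabla f$ and $\Var f\le\E|\nabla f|^2$;
\item[(d)] $\E|f(y)-f(y')|\le\arccos(\rho)\,\E|\nabla f|$.
\end{enumerate}
\end{lemma}

These facts are standard \cite{OD14,Pis86}. Part (a) is Bessel's inequality applied to $\nabla T_\rho f(y)=\rho(1-\rho^2)^{-1/2}\E_\xi[\xi f(y')]$. Part (b) is hypercontractivity, and the inequality in (c) is the Poincar\'e inequality. Part (d) follows by differentiating $f(y\cos t+\xi\sin t)$ in $t$, since position and velocity along this path are independent standard Gaussians.

Next let $(A,A')$ be a random pair of disjoint subsets of $[N]=\{1,\dots,N\}$, where each element independently goes to $A$, to $A'$ or to neither with probabilities $\frac14,\frac14,\frac12$. For $\varphi\colon2^{[N]}\to[0,1]$ put $\Inf_j(\varphi)=\frac12\E(\varphi(A)-\varphi(A^j))^2$, where $A^j$ is $A$ with the membership of $j$ resampled. In the $\frac14$-biased Fourier basis this equals $\sum_{S\ni j}\hat\varphi(S)^2$. Let $\Inf_j^{\le\ell}(\varphi)$ be the same sum restricted to $|S|\le\ell$. Then $\Inf_j^{\le\ell}(\varphi)\le\Inf_j(\varphi)$ and $\sum_j\Inf_j^{\le\ell}(\varphi)\le\ell$.

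\begin{lemma}[Dinur, Mossel and Regev {\cite[Theorem 3.1]{DMR09}}]\label{lem:dmr}
For every $\kappa>0$ there are $c,\delta>0$ and a positive integer $\ell$ such that the following holds for all $N$. If $\varphi,\psi\colon2^{[N]}\to[0,1]$ both have mean at least $\kappa$, and $\min\{\Inf_j^{\le\ell}(\varphi),\Inf_j^{\le\ell}(\psi)\}<\delta$ for every $j$, then $\E\varphi(A)\psi(A')\ge c$.
\end{lemma}

The cited theorem concerns powers of a symmetric Markov chain whose nontrivial eigenvalues have absolute value less than $1$. Under the stated condition on influences, it bounds the correlation of two functions from below, up to any prescribed error, by the probability that two correlated Gaussians fall in opposite half-lines whose measures are the two means. Lemma~\ref{lem:dmr} is the case of the simple random walk on the complete graph with four vertices, whose nontrivial eigenvalue is $-1/3$. The sets $A$ and $A'$ consist of the coordinates that are in the first state before and after one step.

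\subsection{Label Cover and Universal Factor Graphs}

A \emph{Label Cover frame} consists of a bipartite multigraph $(W,V,E)$, a map $\pi_e\colon[R]\to[L]$ for each edge $e$, and a surjection $p\colon[R]\to\{0,1\}^r$. An \emph{instance} $\Lambda$ on the frame specifies $b_w\in\{0,1\}^r$ for each $w\in W$. A labeling $\sigma$ maps $W$ to $[R]$ and $V$ to $[L]$. It satisfies the edge $e=(w,v)$ if
\[
p(\sigma(w))=b_w\qquad\text{and}\qquad\pi_e(\sigma(w))=\sigma(v).
\]
We write $\Val(\Lambda)$ for the largest fraction of edges satisfied by a labeling.

\begin{lemma}[\cite{FJ12,ABH21}; see also {\cite[Section 2.2]{BS21}}]\label{lem:lc}
For every $\gamma>0$ there are $R,L,r,p$, a family of frames with these parameters whose $n$-th member is computable in time polynomial in $n$, and a polynomial-time map from $3$-Sat formulas $\phi$ on $n$ variables to instances $\Lambda_\phi$ on the $n$-th frame, such that $\Val(\Lambda_\phi)=1$ if $\phi$ is satisfiable and $\Val(\Lambda_\phi)\le\gamma$ otherwise.
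\end{lemma}

This is the $r$-fold parallel repetition \cite{Raz98} of the constraint--variable game for systems of equations $x_1+x_2+x_3+x_4x_5=b$ over $\Z_2$, which have a constant gap with perfect completeness on a fixed factor graph. A label in $[R]$ assigns values to the $5r$ variable occurrences, and $p$ evaluates the $r$ left-hand sides.

Our reduction produces equations of the form $x=g\cdot x'$, with repetitions and unbounded degrees. The next lemma, proved in the appendix, brings them into the required form.

\begin{lemma}\label{lem:normal}
There are an absolute constant $d$ and a polynomial-time map that turns a list $I$ of equations $x=g\cdot x'$ over $G$, each on two distinct variables, into a list $I'$ of equations $x\cdot y=g$ with $\Opt(I)/d\le\Opt(I')\le\Opt(I)$. The graph of $I'$ is simple and bipartite, has maximum degree at most $3$, and depends only on the factor graph of $I$.
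\end{lemma}

\subsection{Functional Folding}\label{sec:folding}

Let $Z$ be a finite set and let $\cl\colon Z\to\mathcal C$ be a surjection. We call the elements of $G^Z$ \emph{words}. A function $\Phi\colon\mathcal C\to G$ acts on words by $(\Phi\cdot\omega)(z)=\Phi(\cl(z))\,\omega(z)$.

\begin{definition}[\cite{ABH21,BS21}]
For $b\in\mathcal C$, a table $X\colon G^Z\to G$ is \emph{folded over $(\cl,b)$} if $X(\Phi\cdot\omega)=\Phi(b)\,X(\omega)$ for all $\Phi$ and $\omega$.
\end{definition}

The table $\omega\mapsto\omega(z)$ is folded over $(\cl,b)$ whenever $\cl(z)=b$. Since $\cl$ is onto, the action is free. Fix one representative of each orbit. Every word is then uniquely of the form $\Phi\cdot\bar\omega$ with $\bar\omega$ a representative, and folded tables correspond exactly to arbitrary assignments to the representatives. We implement a folded table by one variable for each representative, reading $X(\Phi\cdot\bar\omega)$ as $\Phi(b)X(\bar\omega)$. The variable that is read does not depend on $b$.

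\section{Hardness of Min-2-Lin with Universal Factor Graphs}\label{sec:main}

Fix a group $G$ of order $q\ge2$ and a Label Cover instance $\Lambda$. The reduction has two parameters, a real $\eta>0$ and a positive integer $N$. Throughout, $Q$ ranges over all subsets of $[N]$, and $\e=(e_Q)_Q$ is a tuple of edges $e_Q=(w_Q,v_Q)$.

For $A\subseteq[N]$ define the \emph{question} $\e[A]$ and its set of \emph{answers} $Z_A$ by
\[
\e[A]=\bigl(A,\ (w_Q)_{Q\cap A\ne\emptyset},\ (v_Q)_{Q\cap A=\emptyset}\bigr),\qquad
Z_A=\prod_{Q\cap A\ne\emptyset}[R]\times\prod_{Q\cap A=\emptyset}[L].
\]
For $B\subseteq A$ and $z\in Z_A$, let $z|_B\in Z_B$ be obtained by applying $\pi_{e_Q}$ at the coordinates $Q$ that meet $A$ but not $B$, and keeping the other coordinates. We abbreviate $Z=Z_{[N]}$ and $z|_i=z|_{\{i\}}$. Note that $(z|_A)|_i=z|_i$ for $z\in Z$ and $i\in A$.

The variables of our instance are the entries of the following tables.
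\begin{itemize}
\item For each question $\e[A]$ there is a table $X_{\e[A]}\colon G^{Z_A}\to G$. Tuples with the same question share the table. If $A\ne\emptyset$, it is folded over $(\cl_A,b_A)$, where
\[
\cl_A(z)=(p(z_Q))_{Q\supseteq A},\qquad b_A=(b_{w_Q})_{Q\supseteq A}.
\]
\item For each tuple $\e$ there is a table $Y_\e\colon G^Z\to G$, which is not folded.
\end{itemize}

Let $a_0$ be the number that a standard Gaussian exceeds with probability $1/4$. Put $\tau(a)=0$ for $a\le a_0$ and $\tau(a)=1-\exp(-(a-a_0)^2)$ for $a>a_0$. This function is continuously differentiable, with $0\le\tau\le1$ and $|\tau'|\le1$. Let
\[
\mathcal K=\{(i,a,g): i\in[N],\ a\in Z_{\{i\}},\ g\in G\}.
\]
Given $x\in\R^N$ and $y\in\R^{\mathcal K}$, the \emph{active set} is $A(x)=\{i:x_i>a_0\}$, and the \emph{score} of $g\in G$ at $z\in Z$ is
\[
S_g(z)=\frac1{\sqrt N}\sum_{i=1}^N\tau(x_i)\sin\bigl(y_{(i,z|_i,g)}\bigr).
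\]
Only active blocks contribute, so the same formula, summed over $i\in A(x)$, defines $S_g$ on $Z_{A(x)}$, and $S_g(z)=S_g(z|_{A(x)})$. The equations are generated as follows.
\begin{itemize}
\item Choose the edges $e_Q$ independently and uniformly from $E$. Choose independent standard Gaussian vectors $x$ and $y$, and let $A=A(x)$.
\item Define the \emph{hard word} $\omega_0\in G^{Z_A}$ by letting $\omega_0(z)$ be the $g$ with the largest score $S_g(z)$. Ties are broken by a fixed order on $G$.
\item Sample the \emph{soft word} $\omega\in G^Z$ with independent entries, where $\Pr[\omega(z)=g]$ is proportional to $\exp(S_g(z)/\eta)$. For each $z\in Z$, let $\omega^z$ be $\omega$ with the entry at $z$ resampled from the same distribution.
\item Output the $1+|Z|$ equations
\begin{align}
Y_\e(\omega)&=X_{\e[A]}(\omega_0),\label{eq:test1}\\
Y_\e(\omega)&=Y_\e(\omega^z)\qquad(z\in Z).\label{eq:test2}
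\end{align}
\end{itemize}
The \emph{cost} of an assignment to the tables is the expected \emph{number} of these equations that it violates. By Section~\ref{sec:folding}, each equation says that one variable equals a constant times another, and the vectors $b_w$ affect only the constants.

\begin{theorem}\label{thm:reduction}
There is a constant $c_0$, depending only on $q$, such that for every $J\ge1$ there are $\eta$, $N$ and $\gamma>0$, depending only on $q$ and $J$, with the following properties.
\begin{itemize}
\item \emph{Completeness:} If $\Val(\Lambda)=1$, then some assignment has cost at most $c_0\eta$.
\item \emph{Soundness:} If $\Val(\Lambda)\le\gamma$, then every assignment has cost more than $J\eta$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}]
Take $J=\max\{1,3dc_0C\}$, with $d$ from Lemma~\ref{lem:normal}, and apply the reduction to the instances of Lemma~\ref{lem:lc} with soundness $\gamma$. Given $\e$, the probabilities of the outcomes $(A,\omega_0,\omega)$ in \eqref{eq:test1} and $(\omega,\omega^z)$ in \eqref{eq:test2} depend only on the maps $(\pi_{e_Q})_Q$. They therefore belong to a finite set of real numbers that does not depend on the input. Choose $0<\mu\le c_0\eta$ smaller than all the positive ones. For each $\e$ and each outcome of probability $a$, list the corresponding equation $\lceil a/\mu\rceil$ times. These finitely many integers are built into the reduction. Omit the equations with $\omega^z=\omega$, which always hold.

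The list has polynomial length, and its factor graph depends only on the frame. The number of equations violated by an assignment is between $|E|^{2^N}/\mu$ and $2|E|^{2^N}/\mu$ times its cost. Put $t_n=\lceil2c_0\eta/\mu\rceil|E|^{2^N}\le3c_0\eta|E|^{2^N}/\mu$. The optimum is at most $t_n$ for satisfiable formulas and more than $dCt_n$ for unsatisfiable ones. Now apply Lemma~\ref{lem:normal}.
\end{proof}

We begin the proof of Theorem~\ref{thm:reduction} with completeness.

\begin{lemma}\label{lem:completeness}
There is $c_0=c_0(q)$ such that for every $\eta>0$ there is $N_0=N_0(\eta)$ with the following property. If $N\ge N_0$ and $\Val(\Lambda)=1$, then some assignment has cost at most $c_0\eta$.
\end{lemma}

\begin{proof}
Let $\sigma$ satisfy all edges. Let $z_A^*\in Z_A$ list the labels that $\sigma$ gives to the vertices of $\e[A]$, and let $z^*=z^*_{[N]}$. Let $X_{\e[A]}$ be evaluation at $z_A^*$ and let $Y_\e$ be evaluation at $z^*$. The first table depends only on the question, and it is folded when $A\ne\emptyset$ because $\cl_A(z_A^*)=b_A$. Moreover $z^*|_A=z_A^*$.

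Let $\varepsilon$ be the probability that $\omega(z^*)\ne\omega_0(z_A^*)$. Equation \eqref{eq:test1} fails with probability $\varepsilon$. Among the equations \eqref{eq:test2} only the one with $z=z^*$ can fail, and it does so with probability at most $2\varepsilon$. If $g'$ has the largest score at $z^*$, then $\omega(z^*)=g$ with probability at most $\exp(-|S_g(z^*)-S_{g'}(z^*)|/\eta)$. Hence
\[
\varepsilon\le\sum_{\{g,g'\},\ g\ne g'}\E\exp\bigl(-|S_g(z^*)-S_{g'}(z^*)|/\eta\bigr).
\]
Each difference of scores is $N^{-1/2}$ times a sum of $N$ independent copies of $\tau(\xi_1)(\sin\xi_2-\sin\xi_3)$, where the $\xi_i$ are independent standard Gaussians. This variable has mean zero, and its standard deviation $\sigma_0$ is a positive absolute constant. By the central limit theorem, each expectation above tends to a limit that is at most $2\eta/(\sigma_0\sqrt{2\pi})<\eta/\sigma_0$. For large $N$ the cost is therefore at most $3\binom q2\eta/\sigma_0$.
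\end{proof}

We now fix the parameters, in the order listed. None of them depends on $R$, $L$ or $r$.
\begin{enumerate}
\item Put $K=8J$ and choose $\rho\in(0,1)$ with $K\arccos(\rho^4)\le1/(4q)$. Put $\Delta=(1-\rho^2)^{-1}$ and $s=1+\rho^{-2}>2$.
\item Put $\lambda=1/(128q^2\Delta K)$ and $\beta=\lambda^2/(4\Delta)$. Choose $\theta\in(0,1)$ with $\theta^{s-2}\Delta\le\lambda^s$, and put $M=4\Delta/\theta^2$.
\item Choose $\nu\in(0,1)$ with $2JM\arccos\nu\le\beta/32$, and $\kappa_0>0$ with $M\kappa_0^{(1-\nu)/(1+\nu)}\le\beta/16$. Put $\kappa=\beta\kappa_0/(8M)$, and take $c,\delta,\ell$ from Lemma~\ref{lem:dmr}.
\item Choose $\eta>0$ small enough, and then $N\ge\max\{5,N_0(\eta)\}$ large enough, that
\begin{equation}\label{eq:eta}
\Delta\sqrt{K\eta}\le\frac1{8q},\qquad 4JM\eta\le\frac\beta{32},\qquad
\frac{2JM\ell}{\delta^2}\Bigl(\eta+\frac1{\sqrt N}\Bigr)\le\frac\beta4.
\end{equation}
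\item Put $\gamma=\beta^2c/(32M^2)$.
\end{enumerate}

For soundness, fix an assignment of cost at most $J\eta$. We will show that $\Val(\Lambda)\ge2\gamma$. For a fixed tuple $\e$ define the following functions of $(x,y)$, where probabilities are over the soft words:
\begin{align*}
f(x,y)&=\one\bigl[X_{\e[A(x)]}(\omega_0)=1_G\bigr],&
F(x,y)&=\Pr[Y_\e(\omega)=1_G],\\
\alpha(x,y)&=\frac1\eta\sum_{z\in Z}\Pr[Y_\e(\omega)\ne Y_\e(\omega^z)].
\end{align*}
Given $(\e,x,y)$, equation \eqref{eq:test1} fails with probability at least $|f-F|$. By Markov's inequality, at least half of the tuples $\e$ satisfy
\begin{equation}\label{eq:good}
\E_{x,y}\Bigl[\frac{|f-F|}\eta+\alpha\Bigr]\le2J.
\end{equation}
We call these tuples \emph{good}.

The first lemma says what the equations \eqref{eq:test2} achieve. For $h\in\R^{\mathcal K}$ put
\[
\|h\|_*=\max_{z\in Z,\ g\in G}\ \frac1{\sqrt N}\sum_{i=1}^N\bigl|h_{(i,z|_i,g)}\bigr|.
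\]

\begin{lemma}\label{lem:gradient}
The function $F$ is continuously differentiable with bounded gradient. At every point, for all $h\in\R^{\mathcal K}$ and $j\in[N]$,
\[
|\langle\nabla_yF,h\rangle|\le\alpha\,\|h\|_*\qquad\text{and}\qquad
\Bigl|\frac{\partial F}{\partial x_j}\Bigr|\le\frac\alpha{\sqrt N}.
\]
In particular $|\nabla_yF|\le\alpha$ and $|\nabla_xF|\le\alpha$.
\end{lemma}

\begin{proof}
Regard $F$ as a smooth function of the scores $S_g(z)$, taken as independent arguments, and let $\chi(\omega)=\one[Y_\e(\omega)=1_G]$. Differentiating the product distribution of $\omega$ gives
\begin{align*}
\frac{\partial F}{\partial S_g(z)}&=\frac1\eta\Cov\bigl(\chi(\omega),\one[\omega(z)=g]\bigr)\\
&=\frac1{2\eta}\E\bigl[(\chi(\omega)-\chi(\omega^z))(\one[\omega(z)=g]-\one[\omega^z(z)=g])\bigr].
\end{align*}
The last factor is nonzero for at most two values of $g$, so $\sum_{z,g}|\partial F/\partial S_g(z)|\le\alpha$. For all $z$ and $g$ we have $|\langle\nabla_yS_g(z),h\rangle|\le\|h\|_*$ and $|\partial S_g(z)/\partial x_j|\le N^{-1/2}$. The chain rule gives the two displayed bounds. The remaining claims follow from $\|h\|_*\le|h|$ and $\alpha\le|Z|/\eta$.
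\end{proof}

Write $f_x=f(x,\cdot)$, and likewise $F_x$ and $\alpha_x$. For $k\in\mathcal K$ define
\[
m_k(x)=\sqrt N\,\|\partial_kT_\rho f_x\|_2,
\]
where the noise operator, the derivative and the norm all refer to $y$. Apply Lemma~\ref{lem:gauss}(a) to $f_x$, and to $f_x-f_{x'}$ together with the triangle inequality. Since $f$ takes values in $\{0,1\}$, we get
\begin{equation}\label{eq:mass}
\sum_km_k(x)^2\le\Delta N,\qquad
\sum_k\bigl(m_k(x)-m_k(x')\bigr)^2\le\Delta N\,\|f_x-f_{x'}\|_1.
\end{equation}
Call $k=(i,a,g)$ \emph{legal for $x$} if $i\in A(x)$ and $p(a_Q)=b_{w_Q}$ for every $Q\supseteq A(x)$. Put
\[
\varphi_k(x)=\one[\,k\text{ is legal for }x\text{ and }m_k(x)\ge\theta\,].
\]
The next lemma finds many such indices that come from one answer $z$. This is where folding is used.

\begin{lemma}\label{lem:oneanswer}
Let $\e$ be good. With probability at least $1/2$ over $x$, there are $z\in Z$ and $g\in G$ with $\sum_{i=1}^N\varphi_{(i,z|_i,g)}(x)\ge\beta N$.
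\end{lemma}

\begin{proof}
By \eqref{eq:good}, Markov's inequality and $(3/4)^N\le1/4$, with probability at least $1/2$ the vector $x$ satisfies
\[
A:=A(x)\ne\emptyset,\qquad\|f_x-F_x\|_1\le K\eta,\qquad\E\alpha_x\le K.
\]
Fix such an $x$. Let $\bar f=T_{\rho^2}f_x$ and $\bar F=T_{\rho^2}F_x$. Let $h(y)$ be the vector $\nabla\bar f(y)$ with all coordinates that are not legal replaced by zero. By Lemma~\ref{lem:gauss}(a), both $|h|$ and $|\nabla\bar F|$ are at most $\sqrt\Delta$ everywhere.

\emph{Step 1: $h$ has large Euclidean norm.} For $u\in G$, let $U_u$ be the permutation of the coordinates of $y$ that moves the entry at $(i,a,g)$ to $(i,a,ug)$ when this index is legal, and fixes all other entries. Legality does not depend on $g$, so this is well defined. Consider $z\in Z_A$. If $\cl_A(z)=b_A$, then all indices $(i,z|_i,g)$ with $i\in A$ are legal, and $U_u$ moves the score of $g$ at $z$ to $ug$. Otherwise none of them is legal, and the scores at $z$ do not change. Ties have probability zero because $A\ne\emptyset$. So, almost surely, $U_u$ replaces $\omega_0$ by $\Phi\cdot\omega_0$, where $\Phi$ equals $u$ at $b_A$ and $1_G$ elsewhere. By folding, $X_{\e[A]}(\omega_0)$ is multiplied by $u$.

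It follows that $\sum_uf_x\circ U_u=1$ almost everywhere, and hence $\sum_u\bar f\circ U_u=1$. Thus $\E f_x=1/q$, and $\bar f$ has mean $1/q$ over the legal coordinates however the others are fixed. The Poincar\'e inequality in the legal coordinates gives $\E|h|^2\ge\Var\bar f$.

Let $y,y'$ be $\rho^4$-correlated. By Lemma~\ref{lem:gauss}(d), Lemma~\ref{lem:gradient} and the choices of $\rho$ and $\eta$,
\[
\E|f_x(y)-f_x(y')|\le2K\eta+K\arccos(\rho^4)\le\frac1{2q}.
\]
Since $\E\bar f^2=\E f_x(y)f_x(y')=\frac1q-\frac12\E|f_x(y)-f_x(y')|$, we conclude that
\[
\E|h|^2\ge\frac1q-\frac1{4q}-\frac1{q^2}\ge\frac1{4q}.
\]

\emph{Step 2: $\|h\|_*$ is large.} Lemma~\ref{lem:gauss}(a) gives $\E|\nabla\bar f-\nabla\bar F|^2\le\Delta K\eta$. Since $\langle h,\nabla\bar f\rangle=|h|^2$, the Cauchy--Schwarz inequality and \eqref{eq:eta} yield
\[
\E\langle h,\nabla\bar F\rangle\ge\frac1{4q}-\Delta\sqrt{K\eta}\ge\frac1{8q}.
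\]
At every point $\langle h,\nabla\bar F\rangle\le\Delta$. Also $\nabla\bar F=\rho^2T_{\rho^2}\nabla F_x$, so Lemma~\ref{lem:gradient} gives $\langle h,\nabla\bar F\rangle\le(T_{\rho^2}\alpha_x)\|h\|_*$. Taking the geometric mean of these two bounds,
\[
\frac1{8q}\le\E\sqrt{\Delta\,(T_{\rho^2}\alpha_x)\,\|h\|_*}\le\sqrt{\Delta K\,\E\|h\|_*}.
\]
Therefore $\E\|h\|_*\ge2\lambda$.

\emph{Step 3: indices with small $m_k$ contribute little.} Write $h=h'+h''$, where $h'$ keeps the coordinates with $m_k(x)<\theta$ and $h''$ keeps the rest. We have $\partial_k\bar f=\rho T_\rho(\partial_kT_\rho f_x)$, so $\sqrt N\|h_k\|_s\le m_k(x)$ by hypercontractivity. The power mean inequality gives $\|h'\|_*^s\le\frac1N\sum_k|\sqrt Nh'_k|^s$. Using \eqref{eq:mass},
\[
\E\|h'\|_*\le\Bigl(\frac1N\sum_{k:\,m_k(x)<\theta}m_k(x)^s\Bigr)^{1/s}\le(\theta^{s-2}\Delta)^{1/s}\le\lambda.
\]
The vector $h''$ is supported on the indices with $\varphi_k(x)=1$. If the conclusion of the lemma failed for $x$, every sum in the definition of $\|h''\|_*$ would have fewer than $\beta N$ nonzero terms. Then $\|h''\|_*\le\sqrt\beta\,|h|\le\sqrt{\beta\Delta}=\lambda/2$ everywhere, and $\E\|h\|_*\le3\lambda/2$. This contradicts Step 2.
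\end{proof}

The answer $z$ in Lemma~\ref{lem:oneanswer} depends on $x$. To compare different vectors $x$ we use a Lipschitz version of $\varphi_k$ that ignores legality:
\[
\psi_k(x)=\min\bigl\{1,\ \max\{0,\ 2m_k(x)/\theta-1\}\bigr\}.
\]
Considering the cases $m_k\le\theta/2$ and $m_k>\theta/2$ separately shows that
\begin{equation}\label{eq:psi}
\varphi_k\le\psi_k^2\le\psi_k\le\frac{4m_k^2}{\theta^2}=\frac{Mm_k^2}\Delta,\qquad\text{and so}\qquad\sum_k\psi_k\le MN.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\e$ be good.
\begin{enumerate}
\item[(a)] If $x,x'$ are $\nu$-correlated, then $\sum_k\E(\psi_k(x)-\psi_k(x'))^2\le\beta N/16$.
\item[(b)] For every $j\in[N]$, if $x^j$ is $x$ with coordinate $j$ resampled, then
\[
\sum_k\E(\psi_k(x)-\psi_k(x^j))^2\le4JM\bigl(\eta+N^{-1/2}\bigr)N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_k$ is $(2/\theta)$-Lipschitz in $m_k$. For any coupling $(x,x')$ of two standard Gaussian vectors, \eqref{eq:mass} and \eqref{eq:good} therefore give
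\[
\sum_k\E(\psi_k(x)-\psi_k(x'))^2\le MN\,\E\|f_x-f_{x'}\|_1\le MN\bigl(4J\eta+\E|F(x,y)-F(x',y)|\bigr).
\]
We bound the last expectation by Lemma~\ref{lem:gauss}(d) and Lemma~\ref{lem:gradient}. In case (a) it is at most $\arccos(\nu)\E\alpha\le2J\arccos\nu$, and the claim follows from the choices of $\nu$ and $\eta$. In case (b) we work in the single variable $x_j$ with correlation $0$, and get the bound $\frac\pi2\E\alpha/\sqrt N\le4J/\sqrt N$.
\end{proof}

Part (a) lets us choose one answer that works for a constant fraction of the vectors $x$.

\begin{lemma}\label{lem:popular}
Let $\e$ be good. There are $z\in Z$, $g\in G$ and $I\subseteq[N]$ with $|I|\ge\beta N/2$ such that $\E\varphi_{(i,z|_i,g)}\ge\kappa$ for all $i\in I$.
\end{lemma}

\begin{proof}
Call $k$ \emph{rare} if $\E\psi_k\le\kappa_0$. Let $x,x'$ be $\nu$-correlated. For rare $k$, hypercontractivity and $0\le\psi_k\le1$ give
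\[
\E\psi_k(x)\psi_k(x')\le(\E\psi_k)^{2/(1+\nu)}\le\kappa_0^{(1-\nu)/(1+\nu)}\E\psi_k.
\]
We have $\E\psi_k^2=\E\psi_k(x)\psi_k(x')+\frac12\E(\psi_k(x)-\psi_k(x'))^2$. By \eqref{eq:psi}, Lemma~\ref{lem:stable}(a) and the choice of $\kappa_0$,
\[
\sum_{k\text{ rare}}\E\varphi_k\le\frac{\beta N}{16}+\frac{\beta N}{32}\le\frac{\beta N}8.
\]
By \eqref{eq:psi}, at most $MN/\kappa_0$ indices are not rare. So the set $\mathcal B=\{k:\E\varphi_k<\kappa\}$ satisfies
\[
\sum_{k\in\mathcal B}\E\varphi_k\le\frac{\beta N}8+\frac{\kappa MN}{\kappa_0}=\frac{\beta N}4.
\]
The event $\sum_{k\in\mathcal B}\varphi_k(x)>\beta N/2$ thus has probability less than $1/2$, and some $x$ outside it satisfies the conclusion of Lemma~\ref{lem:oneanswer}. For the corresponding $z$ and $g$, at least $\beta N/2$ of the indices $(i,z|_i,g)$ lie outside $\mathcal B$.
\end{proof}

Next we pass to disjoint active sets. Sample a triple $(Q,x,x')$ as follows. Choose $Q\subseteq[N]$ uniformly, and then choose uniform subsets $A\subseteq Q$ and $A'\subseteq[N]\setminus Q$ independently. Finally choose $x$ and $x'$ independently, as standard Gaussians conditioned on $A(x)=A$ and $A(x')=A'$. The pair $(A,A')$ has the distribution in Lemma~\ref{lem:dmr}, and each of $x,x'$ is a standard Gaussian vector.

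\begin{lemma}\label{lem:disjoint}
Let $\e$ be good, let $z,g,I$ be as in Lemma~\ref{lem:popular}, and write $k_i=(i,z|_i,g)$. For $(Q,x,x')$ sampled as above,
\[
\sum_{i,i'\in I}\E\varphi_{k_i}(x)\,\psi_{k_{i'}}(x')\ge\frac{c\beta^2N^2}8.
\]
\end{lemma}

\begin{proof}
Let $\tilde\varphi_i(A)=\E[\varphi_{k_i}(x)\mid A(x)=A]$, and define $\tilde\psi_i$ from $\psi_{k_i}$ in the same way. For $i\in I$ both have mean at least $\kappa$. The term indexed by $(i,i')$ equals $\E\tilde\varphi_i(A)\tilde\psi_{i'}(A')$.

Given the two sets $A(x)$ and $A(x^j)$, the conditional means of $\psi_{k_{i'}}(x)$ and $\psi_{k_{i'}}(x^j)$ are $\tilde\psi_{i'}(A(x))$ and $\tilde\psi_{i'}(A(x^j))$. Jensen's inequality and Lemma~\ref{lem:stable}(b) therefore give, for every $j$,
\[
\sum_{i'\in I}\Inf_j(\tilde\psi_{i'})\le2JM\bigl(\eta+N^{-1/2}\bigr)N.
\]
Fix $i\in I$. At most $\ell/\delta$ coordinates $j$ have $\Inf_j^{\le\ell}(\tilde\varphi_i)\ge\delta$. By the last display and \eqref{eq:eta}, at most $\beta N/4$ indices $i'\in I$ have $\Inf_j(\tilde\psi_{i'})\ge\delta$ for one of these $j$. At least $\beta N/4$ indices $i'$ remain, and Lemma~\ref{lem:dmr} shows that each of them contributes at least $c$. Summing over $i\in I$ proves the lemma.
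\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:reduction}.

\begin{lemma}\label{lem:soundness}
If some assignment has cost at most $J\eta$, then $\Val(\Lambda)\ge2\gamma$.
\end{lemma}

\begin{proof}
We describe a random labeling. Sample $(Q,x,x')$ as above, and sample independent uniform edges $e_{Q'}$ for all $Q'\ne Q$. Every edge $e=(w,v)$ completes these to a tuple $\e$ with $e_Q=e$.

We claim that the numbers $m_k(x)$ depend on $e$ only through $w$. If $A=\emptyset$, then $f_x$ is constant and they all vanish. Otherwise, since $A\subseteq Q$, the question $\e[A]$ contains $w$ at coordinate $Q$, and for $i\in A$ the map $z\mapsto z|_i$ on $Z_A$ leaves that coordinate unchanged. So the table $X_{\e[A]}$ and the map $y\mapsto\omega_0$ do not involve $v$ or $\pi_e$, which proves the claim. In the same way the numbers $m_k(x')$ depend on $e$ only through $v$. Indeed, $A'\cap Q=\emptyset$, so $\e[A']$ contains $v$ at coordinate $Q$, and for $i\in A'$ the map $z\mapsto z|_i$ on $Z_{A'}$ again leaves that coordinate unchanged.

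For each $w$, pick $k=(i,a,g)$ with probability $m_k(x)^2/(\Delta N)$ and set $\sigma(w)=a_Q$. For each $v$, pick $k=(i,a,g)$ with probability $m_k(x')^2/(\Delta N)$ and set $\sigma(v)=a_Q$. These choices are independent. By \eqref{eq:mass} the probabilities sum to at most $1$, and with the remaining probability we use an arbitrary label. Only active blocks can be picked, so $\sigma(w)\in[R]$ and $\sigma(v)\in[L]$.

Now let $e$ be a uniform edge. Then $\e$ is uniform and independent of $(Q,x,x')$. Condition on a good $\e$, and take $z,I,k_i$ from Lemma~\ref{lem:disjoint}. Suppose that $w$ picks $k_i$, that $v$ picks $k_{i'}$, and that $\varphi_{k_i}(x)=1$. Then $i\in Q$ and $i'\notin Q$, so $\sigma(w)=z_Q$ and $\sigma(v)=\pi_e(z_Q)$. Since $k_i$ is legal for $x$ and $Q\supseteq A(x)$, we also have $p(z_Q)=b_w$. Hence $e$ is satisfied.

These events are disjoint for different pairs $(i,i')$. By \eqref{eq:psi} we have $m_k^2/(\Delta N)\ge\psi_k/(MN)$, and $\psi_k=1$ wherever $\varphi_k=1$. The conditional probability that $e$ is satisfied is thus at least
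\[
\frac1{M^2N^2}\sum_{i,i'\in I}\E\varphi_{k_i}(x)\,\psi_{k_{i'}}(x')\ge\frac{c\beta^2}{8M^2}=4\gamma.
\]
At least half of the tuples are good, so the expected fraction of satisfied edges is at least $2\gamma$.
\end{proof}

\section{Hardness of Min-CSPs and Correlation Clustering with Universal Factor Graphs}\label{sec:consequences}

Fix $P\subseteq\Sigma^k$. A \emph{copy} of a relation is its image under permutations of $\Sigma$ applied separately to each coordinate. A relation is \emph{definable} if it is the projection, onto some of the variables, of the solution set of a finite system of constraints of Min-CSP$(P)$. Definable relations are closed under taking copies, conjunctions and projections, and under reordering the coordinates.

\begin{lemma}\label{lem:equality}
If $P$ is not a product, then $\{(a,a):a\in\Sigma'\}$ is definable for some $\Sigma'\subseteq\Sigma$ with $|\Sigma'|\ge2$.
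\end{lemma}

\begin{proof}
Replace $P$ by a projection that is not a product and has as few coordinates as possible. Then $k\ge2$. Choose a point $u\notin P$ in the product of the one-coordinate projections of $P$. A \emph{line in direction $i$} is a set obtained by fixing all coordinates except the $i$-th. By minimality, every line through $u$ meets $P$.

Let $P_0$ be a smallest nonempty intersection of copies of $P$. A copy of $P_0$ that meets $P_0$ equals $P_0$, and one that meets $P$ is contained in $P$. Hence $P$ is a union of copies of $P_0$.

We claim that no line contains two points of $P_0$. Suppose that a line in direction $i$ does. The permutations of coordinate $i$ that fix the first point preserve $P_0$, and they move the second point to every other point of the line. So $P_0$ contains the whole line, and therefore every permutation of coordinate $i$ preserves $P_0$. Then $P_0$, its copies and $P$ are all unions of lines in direction $i$. This is impossible, since the line through $u$ in that direction meets $P$ and $u\notin P$.

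If $|P_0|\ge2$, take a coordinate that is not constant on $P_0$. By the claim it is determined by the other coordinates. Two applications of $P_0$ that share all the other variables define the required relation.

If $|P_0|=1$, we can force a variable to take any chosen value. Fixing coordinates $3,\dots,k$ to their values in $u$ defines a binary relation that omits $(u_1,u_2)$ and contains $(u_1,a_2)$ and $(a_1,u_2)$ for some $a_1\ne u_1$ and $a_2\ne u_2$. Call two elements of $\Sigma$ by the names $0$ and $1$. Some copy of the relation contains $(0,0)$ and $(1,1)$ and omits $(0,1)$. Let $T$ be the intersection of this copy with its transpose. Each set $T(a)=\{a':(a,a')\in T\}$ is definable.

If all sets $T(a)$ have at most one element, then two applications of $T$ that share one variable define the required relation. Otherwise some $T(a)$ satisfies $2\le|T(a)|<|\Sigma|$. Indeed, if $T(a)=\Sigma$, then $a\notin\{0,1\}$, and $T(0)$ contains $0$ and $a$ but not $1$. The intersection of all copies of such a set that contain $\{0,1\}$ is $\{0,1\}$. Restricting both arguments of $T$ to $\{0,1\}$ gives $\{(0,0),(1,1)\}$.
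\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $P$ is a product. A set of constraints is then unsatisfiable exactly when, for some variable, each of the $|\Sigma|$ values is excluded by one of them. As long as the instance is unsatisfiable, find such a set of at most $|\Sigma|$ constraints and delete it. Then satisfy what remains. The deleted sets are disjoint and every assignment violates a constraint in each, so at most $|\Sigma|\cdot\Opt$ constraints are deleted.

Suppose that $P$ is not a product. Take $\Sigma'$ from Lemma~\ref{lem:equality}, together with a defining system of, say, $m$ constraints. Identify $\Sigma'$ with a cyclic group, and consider an instance $I$ of Min-$2$-Lin over it. For an equation $x+y=g$, let $h_g$ be the permutation of $\Sigma$ that sends $a\in\Sigma'$ to $g-a$ and fixes the other elements. Replace the equation by the defining system applied to $x$ and $h_g(y)$, with fresh auxiliary variables. The constant $g$ affects only the permutations in the new constraints, so the new factor graph depends only on the old one.

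The system can be satisfied when the equation holds. Conversely, if it is satisfied, then $x,y\in\Sigma'$ and $x+y=g$. So the new optimum lies between $\Opt(I)$ and $m\Opt(I)$. Apply Theorem~\ref{thm:main} with the constant $mC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
Let $I$ be an instance over $\Z_2$ from Theorem~\ref{thm:main} with the constant $4C$. Replace each variable $x$ by two vertices $x_0,x_1$. For an equation $x+y=b$, add all four edges $x_iy_j$, marked $+$ if $i+j=b$ and $-$ otherwise. The unmarked graph depends only on the graph of $I$ and has maximum degree at most $6$.

Given an assignment $\sigma$, put $x_i$ in part $\sigma(x)+i\in\Z_2$. Satisfied equations cause no disagreement, and violated ones cause four each. Conversely, given a partition, order its parts, and set $\sigma(x)=0$ exactly when the part of $x_0$ precedes the part of $x_1$. If the four edges of an equation $x+y=b$ cause no disagreement, then $x_0,y_b$ share one part and $x_1,y_{1+b}$ share a different one, so $\sigma(x)+\sigma(y)=b$. The clustering optimum therefore lies between $\Opt(I)$ and $4\Opt(I)$.
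\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:normal}}

We use the expander replacement of \cite{PY91}. For some absolute constant $d$ and every $m$, one can construct in polynomial time a loopless multigraph on $m$ vertices, of maximum degree at most $d-1$, in which at least $2|S|$ edges leave every set $S$ of at most $m/2$ vertices. Any explicit family of edge expanders gives this after its edges are duplicated \cite{HLW06}.

First, replace a variable with $m$ occurrences by $m$ new variables, one for each occurrence, and put equalities on the edges of such a multigraph. This does not increase the optimum. It does not decrease it either. Suppose that $t$ of the $m$ new variables differ from the most common value among them. Every other value is taken at most $m/2$ times, so at least $t$ equalities are violated. Resetting these $t$ variables to the most common value repairs all the equalities and breaks at most $t$ other equations.

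Every variable now has at most $d$ occurrences. Replace it by a path of equalities with one vertex for each occurrence, so that all degrees are at most $3$. Again the optimum does not increase. Given an assignment, make it constant on every path that contains a violated equality. Each such path breaks at most $d$ other equations, so the optimum has decreased by a factor of at most $d$.

Finally, replace every equation $x=g\cdot x'$, including the equalities, by the two equations $x\cdot y=g$ and $x'\cdot y=1_G$, where $y$ is a fresh variable. Both can be satisfied exactly when $x=g\cdot x'$, and one of them can always be satisfied. So the optimum is unchanged. The resulting graph is simple and bipartite with maximum degree at most $3$, and none of the three steps consults the constants $g$ in building it. \qed

\end{document}
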